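\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Pp}{\mathbf{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\AC}{\mathcal{A}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A factorization formula at all velocities of weak disorder\\ in the semi-discrete parabolic Anderson model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the continuous-time simple random walk on $\Z^d$, $d\ge3$, in a potential given by independent Wiener processes. At every temperature, we show that the point-to-point partition function factorizes into two point-to-line partition functions of a walk with drift, at exactly those velocities at which that walk is in weak disorder. These velocities form a closed set with bounded complement, and the error estimate is uniform on the whole set, boundary included. The formula therefore holds uniformly over all end points in $\Z^d$ if and only if $\beta\le\beta_*$, where $\beta_*$ is strictly larger than the $L^2$ threshold and, for $d=3$, at least $0.989\,\beta_c$. The classical formula without drift holds at all distances $o(t)$ when $\beta<\beta_c$, up to distance $t/(\log t)^K$ when $\beta=\beta_c$, and at no nonzero velocity.
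\end{abstract}

\section{Introduction}

A directed polymer is a random path whose law is reweighted by a random potential on space-time. In dimension $d\ge3$ the model has a phase transition in the inverse temperature $\beta$. For small $\beta$ the normalized partition function has a nonzero limit and the path is diffusive \cite{IS,Bo}. This regime is called weak disorder. Above a critical value $\beta_c$ the limit is zero and the path localizes. We refer to \cite{Co} for an introduction.

We work on $\Z^d\times\R$. The path is a continuous-time simple symmetric random walk with transition probabilities $p_t^y$, and the potential is white in time and independent from site to site. The normalized point-to-point partition function $Z_{x,s}^{y,t}$ is then the fundamental solution of the parabolic Anderson model \cite{CM}. Sinai's factorization formula says that in weak disorder only the potential near the two ends of the path matters:
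\begin{equation}\label{eq:sinai}
Z_{0,0}^{y,t}=p_t^y\bigl(Z_{0,0}^\infty Z_{-\infty}^{y,t}+o(1)\bigr).
\end{equation}
The two factors are limits of forward and backward point-to-line partition functions.

For $|y|=O(\sqrt t)$ and bounded second moments, \eqref{eq:sinai} is due to Sinai \cite{Si}, Kifer \cite{Ki} and Vargas \cite{Va}, in discrete or continuous space-time. It was extended to $|y|\le t^\sigma$, $\sigma<1$, in \cite{HKNN}. For the present model, Hurth, Khanin and Navarro Lameda \cite[Theorem 2.4]{HKN} proved it for $|y|<t^\sigma$ and sufficiently small $\beta$, with a polynomial error in $L^1$. They suggest that it holds throughout weak disorder. In discrete time, Junk \cite{J4} went beyond the $L^2$ regime for $|y|\le t^\sigma$, $\sigma<3/4$, and also bounded the moments of $Z_{0,0}^{y,t}/p_t^y$ for small $|y|/t$. Junk and Lacoin \cite{JL3} reached all $\beta\le\beta_c$ for $|y|=O(\sqrt t)$. For $\beta<\beta_c$ they conjecture the range $|y|=o(t)$, and they expect a version with tilted factors at small nonzero velocities.

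The purpose of this paper is to determine, for every $\beta$, all velocities $y/t$ at which factorization holds. Let $\V_\beta$ be the set of $v\in\R^d$ for which the walk tilted to have velocity $v$ is in weak disorder; see \cite{KMN} for such sets in discrete time. Theorem~\ref{thm:fact} shows that the formula with tilted factors holds uniformly for $y/t$ within distance $(\log t)^{-K}$ of $\V_\beta$. At every velocity outside $\V_\beta$, the ratio $Z_{0,0}^{y,t}/p_t^y$ tends to zero. The set $\V_\beta$ contains all large velocities, however low the temperature. It equals $\R^d$ up to a threshold $\beta_*$ beyond the $L^2$ regime, and then no restriction on $y$ remains. We bound $\beta_*$ from below in terms of $\beta_c$, but we do not decide whether the two are equal.

The proof uses several ideas from the discrete-time theory. Erasing the potential in a time slab comes from \cite{J4}, and using this in a recursion for point-to-point moments comes from \cite{JL3}. The exponent $1+2/d$ was identified in \cite{J3,JL2}. A logarithmic window of stability in $\beta$, at zero velocity, is obtained in \cite[Proposition 2.10]{JL4}. Other sources are credited where they are used. The main task here is to obtain estimates that are uniform over an unbounded set of velocities which includes the critical ones.

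The paper is organized as follows. Section~\ref{sec:setting} gives the setting and the results, and Section~\ref{sec:trans} lists estimates for the tilted walk. Section~\ref{sec:key} contains the key lemma and the moment estimates that follow from it. The factorization formula is proved in Section~\ref{sec:fact}. It relies on a uniform rate of convergence for the point-to-line partition functions, proved in Section~\ref{sec:rate}. Section~\ref{sec:region} treats the set $\V_\beta$. Two auxiliary proofs are deferred to the appendices.

\medskip
\noindent\textbf{Notation:} We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_q$ for the $L^q$ norm with respect to the potential, and $*$ for convolution on $\Z^d$. Unless we say otherwise, the positive constants $C,c$ depend only on $d$ and on an upper bound $\bar\beta$ for $\beta$, and the positive exponents $K,\theta$ depend only on $d$. All of them may change from line to line. We set
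\[
q_*=1+\tfrac2d,\qquad q_0=1+\tfrac1d,\qquad \kappa(q)=\tfrac d2(q-1),
\]
so that $\kappa(q_*)=1$.

\section{Setting and Main Results}\label{sec:setting}

Let $d\ge3$ and let $(W^x)_{x\in\Z^d}$ be independent two-sided Wiener processes, with law $Q$ and expectation $\av{\,\cdot\,}$. Their increments on $[0,t]$ generate the $\sigma$-field $\F_t$. The action of a path $\eta$ is $\AC_s^t(\eta)=\int_s^t dW_r^{\eta_r}$.

For $v\in\R^d$ define $\lambda_i$ by $\sinh\lambda_i=d\,v_i$. Let $\Pp^v_{x,s}$ be the law of the walk that starts from $x$ at time $s$ and jumps by $\pm e_i$ at rate
\[
a_{\pm e_i}(v)=\frac{e^{\pm\lambda_i}}{2d}.
\]
Its mean velocity is $v$, and its transition probabilities are denoted by $p_t^y(v)$. For $\beta>0$ put
\[
Z_{x,s}^{y,t}(v)=\E^v_{x,s}\Bigl[e^{\beta\AC_s^t-\beta^2(t-s)/2}\,\id_{\eta_t=y}\Bigr],\qquad
Z_{x,s}^t(v)=\sum_yZ_{x,s}^{y,t}(v),\qquad Z_s^{y,t}(v)=\sum_xZ_{x,s}^{y,t}(v).
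\]
The model of \cite{HKN} is the case $v=0$. The density of $\Pp^v_{0,0}$ with respect to $\Pp^0_{0,0}$ on $[0,t]$ depends on the path only through $\eta_t$. Hence the ratio
\[
R_t^y:=Z_{0,0}^{y,t}(0)/p_t^y(0)=Z_{0,0}^{y,t}(v)/p_t^y(v)
\]
is the same for all $v$. By stationarity we lose nothing by starting at $(0,0)$.

We abbreviate $Z_T(v)=Z_{0,0}^T(v)$. This is a positive continuous martingale of mean one, with almost sure limit $Z_\infty(v)$. Reversing time and reflecting space shows that the families $(Z_{t-T}^{y,t}(v))_{T,v}$ and $(Z_T(v))_{T,v}$ have the same law. In particular $Z_{-\infty}^{y,t}(v)$ exists. The velocities of weak disorder form the set
\[
\V_\beta=\{v\in\R^d:\ Q(Z_\infty(v)>0)>0\}.
\]

\subsection{Uniform convergence to limiting partition functions}

\begin{theorem}\label{thm:rate}
For all $\beta\le\bar\beta$, $v\in\V_\beta$, $A\ge1$ and $T\ge0$,
\[
Q\Bigl(\sup_tZ_t(v)\ge A\Bigr)\le CA^{-q_*},\qquad
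\|Z_\infty(v)-Z_T(v)\|_1\le C\bigl(\log(2+T)\bigr)^{-\theta}.
\]
\end{theorem}

The proof is given in Section~\ref{sec:rate}.

\subsection{The velocities of weak disorder}

Let $D$ be the difference of two independent walks with law $\Pp^v_{0,0}$. Let $G_v$ be its Green function and $L_t=\int_0^t\id_{D_s=0}\,ds$. Then $\av{Z_t(v)^2}=\E e^{\beta^2L_t}$, and $L_\infty$ is exponentially distributed with mean
\[
G_v(0)=\frac1{(2\pi)^d}\int_{[-\pi,\pi]^d}\Bigl(\frac2d\sum_i\cosh\lambda_i\,(1-\cos k_i)\Bigr)^{-1}dk .
\]
This function of $v$ is continuous, is largest at $v=0$, and vanishes at infinity. We have
\begin{equation}\label{eq:L2}
\sup_t\av{Z_t(v)^2}=\bigl(1-\beta^2G_v(0)\bigr)^{-1}\qquad\text{if }\beta^2G_v(0)<1 .
\end{equation}
The $L^2$ threshold of the symmetric walk is thus $\beta_2:=G_0(0)^{-1/2}$. In the notation of \cite{HKN}, $\beta_2=\sqrt{2/(1+\alpha_d)}$.

\begin{theorem}\label{thm:region}
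There is a continuous function $\beta_c:\R^d\to(0,\infty)$, with $\beta_c(v)\to\infty$ as $|v|\to\infty$, such that $\V_\beta=\{v:\beta\le\beta_c(v)\}$ for all $\beta$. Its minimum $\beta_*$ satisfies
\[
\beta_*>\beta_2\qquad\text{and}\qquad \beta_*\ge\Bigl(\frac{8d}{(d+2)^2}\Bigr)^{1/4}\beta_c(0).
\]
\end{theorem}

For $d=3$ the constant is $(24/25)^{1/4}>0.989$. The proof is given in Section~\ref{sec:region}.

\subsection{Factorization formula}

For $T\in(0,\infty]$ and $v\in\R^d$, define the error term $\delta_T^{y,t}(v)$ by
\begin{equation}\label{eq:fact}
Z_{0,0}^{y,t}(0)=p_t^y(0)\Bigl(Z_{0,0}^T(v)\,Z_{t-T}^{y,t}(v)+\delta_T^{y,t}(v)\Bigr).
\end{equation}
As in \cite{JL3}, we first take $T\le t/2$, so that the two factors are independent. The following is our main result.

\begin{theorem}\label{thm:fact}
Let $\beta>0$. For $y\in\Z^d$, $v\in\R^d$ and $1\le T\le t/2$, put $\eps=1/T+|y/t-v|$.
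\begin{enumerate}
\item[(a)] There is $K=K(d)$ with the following property. Let $1\le q<q_*$. For all $v\in\V_\beta$ and all $y$ with $|y-tv|\le t(\log t)^{-K}$,
\[
\|\delta_T^{y,t}(v)\|_q\le C\bigl(\log(2+1/\eps)\bigr)^{-\theta},
\]
where $C=C(d,\beta,q)$ and $\theta=\theta(d,q)>0$.
\item[(b)] Let $\beta'>\beta$. For all $v\in\V_{\beta'}$ and all $y\in\Z^d$,
\[
\|\delta_T^{y,t}(v)\|_1\le C\eps^{\theta},
\]
where $C,\theta>0$ depend only on $d,\beta,\beta'$. If $\beta<\beta_2$, this holds for all $v\in\R^d$ with $C=C(d,\beta)$ and $\theta=\theta(d)$.
\item[(c)] If $t\to\infty$ and $y/t\to v\notin\V_\beta$, then $R_t^y\to0$ in probability.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
\begin{enumerate}
\item[(a)] One has
\[
\lim_{T\to\infty}\limsup_{t\to\infty}\ \sup_{y\in\Z^d}\|\delta_T^{y,t}(y/t)\|_1=0
\]
if and only if $\beta\le\beta_*$. For $T=t/2$, the supremum is at most $Ct^{-\theta(d,\beta)}$ if $\beta<\beta_*$, and at most $C(\log t)^{-\theta}$ if $\beta=\beta_*$.
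\item[(b)] Fix $v\in\V_\beta$. Then $\delta_\infty^{y,t}(v)\to0$ in probability along every sequence with $t\to\infty$ and $y/t\to v$ if and only if $v$ is an interior point of $\V_\beta$. This convergence fails along every sequence with $t\to\infty$ and $y/t\to w\ne v$.
\end{enumerate}
\end{corollary}

Both statements are proved in Section~\ref{sec:fact}. We have not tried to optimize $K$ and $\theta$.

\begin{remark}
The passage to $T=\infty$ is immediate. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:infty}
\av{|\delta_\infty^{y,t}(v)-\delta_T^{y,t}(v)|^{1/2}}\le2\|Z_\infty(v)-Z_T(v)\|_1^{1/2}.
\end{equation}
So \eqref{eq:sinai} holds in probability for $|y|=o(t)$ if $\beta<\beta_c(0)$, and for $|y|\le t(\log t)^{-K}$ if $\beta=\beta_c(0)$. If $\beta<\beta_2$, then \eqref{eq:L2} and \eqref{eq:poly} below give $\|\delta_\infty^{y,t}(v)-\delta_T^{y,t}(v)\|_1\le C(d,\beta)T^{-(d-2)/4}$. Hence
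\[
\|\delta_\infty^{y,t}(v)\|_1\le C(d,\beta)\bigl(1/t+|y/t-v|\bigr)^{\theta(d)}\qquad\text{for all }y,\ v\text{ and }t\ge2 .
\]
The case $v=0$, $|y|<t^\sigma$ is \cite[Theorem 2.4]{HKN}, now for every $\beta<\beta_2$.
\end{remark}

\section{Transition Probabilities for the Tilted Random Walk}\label{sec:trans}

Put $h_t=h_t(v)=\prod_i(t\cosh\lambda_i)^{-1/2}$, so that $h_t\le t^{-d/2}$. We drop $v$ from the notation when it is fixed. The following estimates are proved in Appendix~\ref{app:trans}.

\begin{lemma}\label{lm:rw}
There is $C=C(d)$ such that the following hold for all $v,w\in\R^d$ and $s,t>0$.
\begin{enumerate}
\item[(i)] $\sup_yp_t^y\le Ch_t$. If $t\ge C$ and $v=y/t$, then $p_t^y\ge h_t/C$.
\item[(ii)] If $X,X'$ are independent with law $p_s$, then $\E|p_t^{y-X}-p_t^{y-X'}|\le Ch_t\sqrt{s/t}$ for all $y$.
\item[(iii)] $\sum_y|p_t^{y-x}-p_t^y|\le C|x|/\sqrt t$ for all $x$.
\item[(iv)] $\|Z_t(v)-Z_t(w)\|_1\le C|v-w|\sqrt t$, and $a_e(w)\ge e^{-d|v-w|}a_e(v)$ for each jump $e$.
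\end{enumerate}
\end{lemma}

\section{Moment Estimates in Finite Time}\label{sec:key}

Weak disorder is not assumed in this section. For $q\in[q_0,2]$ write
\[
u_t(y)=Z_{0,0}^{y,t},\qquad m_q(t)=\av{Z_t^q},\qquad S_q(t)=\sum_y\av{u_t(y)^q}\le m_q(t).
\]
The function $m_q\ge1$ is nondecreasing, and $m_q(\infty)$ denotes its supremum.

We use some standard facts; see \cite{CM}. At finite times $Z_t$ has moments of all real orders, and $\|u_t(y)\|_2\le e^{\beta^2t/2}p_t^y$. The process $u_t$ is continuous in $\ell^1$ and solves the parabolic Anderson equation in the It\^o sense. Thus, for $t_1<t_2$ and bounded $F$, the difference $\Delta=u_{t_2}-u_{t_1}*p_{t_2-t_1}$ satisfies
\begin{equation}\label{eq:mild}
\sum_z\Delta(z)F(z)=\beta\int_{t_1}^{t_2}\sum_xu_s(x)\Bigl(\sum_zp_{t_2-s}^{z-x}F(z)\Bigr)dW_s^x .
\end{equation}
In particular $Z$ has quadratic variation $[Z]_t=\beta^2\int_0^t\sum_xu_s(x)^2ds$.

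We also use the martingale convexity inequality of Ricard and Xu \cite{RX}. If $1<q\le2$ and $Y$ is a conditional expectation of $X\in L^q$, then
\begin{equation}\label{eq:RX}
\|X\|_q^2\ge\|Y\|_q^2+(q-1)\|X-Y\|_q^2 .
\end{equation}
Summing this inequality shows that among any $k$ consecutive subintervals of $[0,t]$ there is one, $[t_1,t_2]$, with
\begin{equation}\label{eq:pigeon}
\|Z_{t_2}-Z_{t_1}\|_q\le Ck^{-1/2}\|Z_t\|_q .
\end{equation}

\subsection{Erasing the potential in a time slab}

The function $\Delta$ is the error made by erasing the potential on $[t_1,t_2]$. The next lemma controls it by the increment of the total mass. As in \cite{La}, no smoothness of the test function is needed.

\begin{lemma}[Key Lemma]\label{lm:key}
Let $q\in[q_0,2]$ and $\vartheta=2(1-1/q)$. For every $\sigma$-finite measure $\mu$ and every bounded map $F:\Z^d\to L^q(\mu)$,
\[
\Bigl\|\sum_z\Delta(z)F(z)\Bigr\|_{L^q(Q\otimes\mu)}\le C(d)\,\|Z_{t_2}\|_q^{1-\vartheta}\,\|Z_{t_2}-Z_{t_1}\|_q^{\vartheta}\,\sup_z\|F(z)\|_{L^q(\mu)} .
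\]
\end{lemma}

\begin{proof}
Since $\sum_z|\Delta(z)|\le Z_{t_1}+Z_{t_2}$, it suffices to treat $F$ supported in a fixed finite set. Consider the linear map $F\mapsto\sum_z\Delta(z)F(z)$ from $\ell^\infty(L^r(\mu))$ to $L^q(Q;L^r(\mu))$. For $r=1$ its norm is at most $2\|Z_{t_2}\|_q$.

For $r=2$, the right side of \eqref{eq:mild} is the terminal value of a continuous martingale in the Hilbert space $L^2(\mu)$. Its quadratic variation is at most $([Z]_{t_2}-[Z]_{t_1})\sup_z\|F(z)\|^2_{L^2(\mu)}$. Apply the Burkholder--Davis--Gundy inequalities to this martingale and to $Z$, followed by Doob's inequality. This bounds the norm of the map by $C\|Z_{t_2}-Z_{t_1}\|_q$.

Finally $1/q=(1-\vartheta)+\vartheta/2$. By the Riesz--Thorin theorem for mixed norms \cite{BP}, the norm for $r=q$ is at most the product of these two bounds raised to the powers $1-\vartheta$ and $\vartheta$.
\end{proof}

The next proof follows the recursive scheme of \cite{JL3}. Choosing the slab by \eqref{eq:pigeon} makes the bound polynomial in the point-to-line moment.

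\begin{proposition}\label{pr:p2p}
There are $C,K$, depending only on $d$, such that for $q\in[q_0,2]$ and $t>0$,
\[
\sup_y\|u_t(y)\|_q\le Cm_q(t)^Kh_t,\qquad S_q(t)\le Cm_q(t)^Kt^{-\kappa(q)} .
\]
\end{proposition}

\begin{proof}
Put $M=m_q(t)$. Let $(N(s),n(s))$ stand for either $(\sup_y\|u_s(y)\|_q,\,h_s)$ or $(S_q(s)^{1/q},\,s^{-\kappa(q)/q})$. In both cases $n(\alpha s)\le\alpha^{-d/2}n(s)$ for $\alpha\le1$. The quantity $\bar N=\sup_{s\le t}N(s)/n(s)$ is finite, because $\|u_s(y)\|_q\le e^{\beta^2t/2}p_s^y$.

Fix $s\le t$. Divide $[s/4,s/2]$ into $k$ equal intervals and choose $[t_1,t_2]$ by \eqref{eq:pigeon}. Then
\[
u_s(y)=\sum_z\Delta(z)Z_{z,t_2}^{y,s}+\sum_xu_{t_1}(x)Y_x(y),\qquad Y_x(y)=\sum_zp_{t_2-t_1}^{z-x}Z_{z,t_2}^{y,s}.
\]
Apply Lemma~\ref{lm:key} to the first sum. We take for $\mu$ the law of the potential after time $t_2$, multiplied in the second case by counting measure in $y$. The norm of the first sum is then at most $CMk^{-\vartheta/2}N(s-t_2)$.

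The second sum has norm at most $CM^2n(t_2-t_1)$. In the first case this follows from $Y_x(y)\le Ch_{t_2-t_1}Z_{t_2}^{y,s}$ and independence. In the second case, H\"older's inequality and translation invariance give
\[
\sum_y\av{Y_x(y)^q}\le\sum_z(p_{t_2-t_1}^{z-x})^q\sum_y\av{(Z_{t_2}^{y,s})^{q-1}Z_{z,t_2}^{y,s}}
=m_q(s-t_2)\sum_z(p^z_{t_2-t_1})^q\le CM(t_2-t_1)^{-\kappa(q)},
\]
and we sum over $x$ by Minkowski's inequality, conditionally on $u_{t_1}$.

Since $t_2-t_1=s/(4k)$ and $s-t_2\ge s/2$, we obtain
\[
\bar N\le CM^2k^{d/2}+CMk^{-\vartheta/2}\bar N .
\]
Take $k=\lceil(2CM)^{2/\vartheta}\rceil$ and note that $\vartheta\ge2/(d+1)$.
\end{proof}

By It\^o's formula and $u_t(x)\le Z_t$,
\begin{equation}\label{eq:ode}
m_q'(t)=\frac{q(q-1)}2\beta^2\Bigl\langle Z_t^{q-2}\sum_xu_t(x)^2\Bigr\rangle\le\beta^2S_q(t)\le Cm_q(t)^Kt^{-\kappa(q)} .
\end{equation}
If $q\in(q_*,2]$ and $m_q(\infty)<\infty$, then \eqref{eq:ode} and \eqref{eq:RX} give
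\begin{equation}\label{eq:poly}
\|Z_\infty-Z_T\|_q^2\le\frac{Cm_q(\infty)^K}{\kappa(q)-1}\,T^{1-\kappa(q)} .
\end{equation}

\subsection{Changing the velocity and the temperature}

In the next lemma the $2d$ jump rates $a_e>0$ are arbitrary. Part (i) is a case of Junk's comparison theorem \cite{J1}, which was applied to tilted walks in \cite{FJ}. Part (ii) allows one rate to decrease. It is used only for the last bound in Theorem~\ref{thm:region}.

\begin{lemma}\label{lm:comp}
Let $1<q\le2$.
\begin{enumerate}
\item[(i)] For $f(z)=z^q$ or $f(z)=(1+z)^q$, the expectation $\av{f(Z_t)}$ is nonincreasing in each $a_e$.
\item[(ii)] $\bigl(\partial_{a_e}-(q-1)\partial_{a_{-e}}\bigr)\av{Z_t^q}\le0$ for each $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Theta_s$ be the map that translates the increments of the potential after time $s$ by $e$. It preserves $Q$. Adding a jump $e$ to the path at time $s$ has the same effect on the action as applying $\Theta_s$. Differentiating in the intensity of the Poisson process of such jumps therefore gives
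\[
\partial_{a_e}Z_t=\int_0^t(Z_t\circ\Theta_s-Z_t)\,ds .
\]
The same holds for $-e$ with $\Theta_s^{-1}$. Put $B(x,z)=f(x)-f(z)-f'(z)(x-z)\ge0$. By invariance of $Q$,
\[
\partial_{a_e}\av{f(Z_t)}=-\int_0^t\av{B(Z_t\circ\Theta_s,Z_t)}ds,\qquad
\partial_{a_{-e}}\av{f(Z_t)}=-\int_0^t\av{B(Z_t,Z_t\circ\Theta_s)}ds .
\]
This proves (i). For $f(z)=z^q$ the function $B$ is homogeneous, and
\[
B(x,1)-(q-1)B(1,x)=q\bigl((2-q)x^q+(q-1)x^{q-1}-x\bigr)\ge0
\]
by the weighted arithmetic-geometric mean inequality. This proves (ii).
\end{proof}

By Brownian scaling, multiplying all rates by $\alpha$ has the same effect on the law of $Z_t$ as replacing $(\beta,t)$ by $(\beta/\sqrt\alpha,\alpha t)$. Moreover $\av{f(Z_t)}$ is nondecreasing in $t$. Hence Lemmas~\ref{lm:rw}(iv) and \ref{lm:comp}(i) give
\begin{equation}\label{eq:shear}
\av{f(Z_t(\beta,w))}\le\av{f\bigl(Z_t(\beta e^{d|v-w|/2},v)\bigr)} .
\end{equation}
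Gaussian integration by parts gives
\begin{equation}\label{eq:dbeta}
\partial_{\beta^2}\av{f(Z_t)}=\frac12\int_0^t\sum_x\av{f''(Z_t)\bigl(u_s(x)Z_{x,s}^t\bigr)^2}ds\ \ge0 .
\end{equation}

\begin{proposition}\label{pr:stab}
Let $r\in[q_0,2]$ and $t\ge1$. Let $M$ be the value of $m_r(t)$ at $(\beta,v)$, and put $J=1+\int_1^ts^{-\kappa(r)}ds$. Let $f(z)=z^r$, or $f(z)=(1+z)^q$ with $1<q\le r$. If $\rho:=|w-v|+|\beta'-\beta|\le c/(M^KJ)$, then
\[
\av{f(Z_t(\beta',w))}\le\av{f(Z_t(\beta,v))}+C\rho M^KJ .
\]
In particular, if $r>q_*$ and $m_r(\infty)$ is finite at $(\beta,v)$, then $m_r(\infty)$ is bounded near $(\beta,v)$.
\end{proposition}

\begin{proof}
By \eqref{eq:shear} and \eqref{eq:dbeta}, it suffices to keep $v$ fixed and to increase $\beta^2$ by $C\rho$. We have $f''(z)\le2z^{r-2}$ and $u_s(x)Z_{x,s}^t\le Z_t$. So \eqref{eq:dbeta}, independence and Proposition~\ref{pr:p2p} yield
\[
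\partial_{\beta^2}\av{f(Z_t)}\le\int_0^t\sum_x\av{\bigl(u_s(x)Z_{x,s}^t\bigr)^r}ds\le m_r(t)\int_0^tS_r(s)\,ds\le Cm_r(t)^KJ .
\]
For $f(z)=z^r$, this shows that $m_r(t)\le2M$ throughout the increase, provided $c$ is small. Integrating the inequality then proves the claim for each $f$. If $r>q_*$, then $J$ is bounded in $t$, which gives the last assertion.
\end{proof}

\section{Proof of Theorem~\ref{thm:fact}}\label{sec:fact}

In this section we use Theorems~\ref{thm:rate} and \ref{thm:region}. Their proofs do not depend on it.

\subsection{Factorization at the velocity of the bridge}

\begin{lemma}\label{lm:central}
Let $t\ge C$, $0<s\le t/4$, $y\in\Z^d$ and $w=y/t$. Then
\[
\|\delta_s^{y,t}(w)\|_1\le C\|Z_t(w)\|_{q_0}^K\,\|Z_t(w)-Z_s(w)\|_{q_0}^{\theta}+C\sqrt{s/t}.
\]
Moreover $\|R_t^y\|_q\le C\|Z_t(w)\|_q^K$ for $q\in[q_0,2]$, and
\begin{equation}\label{eq:cond}
\bigl\|\av{R_t^y\mid\F_s}-Z_s(w)\bigr\|_1\le C\sqrt{s/t}.
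\end{equation}
\end{lemma}

\begin{proof}
We work at velocity $w$. Then $R_t^y=u_t(y)/p_t^y$ and $p_t^y\ge h_t/C$, so the moment bound follows from Proposition~\ref{pr:p2p}.

Write $u_t(y)=\sum_zu_{t/2}(z)Z_{z,t/2}^{y,t}$. We erase the potential on $[s,t/2]$ by Lemma~\ref{lm:key}, with $q=q_0$ and $F(z)=Z_{z,t/2}^{y,t}$. We then erase it on $[t/2,t-s]$ by the same lemma in reversed time, with $F=u_s*p_{t/2-s}$. In both steps $\sup_z\|F(z)\|_{q_0}\le C\|Z_t\|_{q_0}^Kh_t$, by Proposition~\ref{pr:p2p} and Lemma~\ref{lm:rw}(i). Hence
\[
\Bigl\|u_t(y)-\sum_{x,z}u_s(x)\,p_{t-2s}^{z-x}\,Z_{z,t-s}^{y,t}\Bigr\|_{q_0}\le Ch_t\|Z_t\|_{q_0}^K\|Z_t-Z_s\|_{q_0}^{\theta}.
\]
Replacing $p_{t-2s}^{z-x}$ by $p_t^y$ turns the double sum into $p_t^yZ_sZ_{t-s}^{y,t}$. The cost in $L^1$ is at most $\E|p_{t-2s}^{y-X}-p_t^y|$, where $X$ has law $p_{2s}$. Since $p_t^y=\E p_{t-2s}^{y-X}$, Lemma~\ref{lm:rw}(ii) bounds this cost by $Ch_t\sqrt{s/t}$. Dividing by $p_t^y$ proves the first claim. The same replacement in $\av{u_t(y)\mid\F_s}=\sum_xu_s(x)p_{t-s}^{y-x}$ proves \eqref{eq:cond}.
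\end{proof}

\subsection{Proof of Parts (a) and (b)}

Both parts are trivial for bounded $t$, since $\eps\ge2/t$. So let $t$ be large. Put $w=y/t$ and $\rho=|w-v|$.

\paragraph{Part (a).}
Fix $q'$ with $\max\{q,q_0\}<q'<q_*$, and put $r=q_*-1/\log t\ge q'$. By Theorem~\ref{thm:rate}, $m_r(t)\le C\log t$ at velocity $v$. Also $J\le C\log t$, because $s^{-\kappa(r)}\le e^{d/2}/s$ for $1\le s\le t$. If $K_1$ is the exponent in Proposition~\ref{pr:stab}, we take $K=2(K_1+1)$ in the theorem. Then $\rho\, m_r(t)^{K_1}J\le C\sqrt\rho$, which is small for large $t$. The proposition gives
\begin{equation}\label{eq:near}
\av{(1+Z_t(w))^{\tilde q}}\le\av{(1+Z_\infty(v))^{\tilde q}}+C\sqrt\rho\qquad\text{for }\tilde q\in\{q_0,q'\}.
\end{equation}
In particular $\|Z_t(w)\|_{q'}\le C$. Set
\[
s=\min\{T,1/\rho,\sqrt t\},\qquad \zeta=\sqrt\rho+\|Z_\infty(v)-Z_s(v)\|_1 .
\]
By Lemma~\ref{lm:rw}(iv), $\|Z_s(w)-Z_s(v)\|_1\le C\sqrt\rho$. Therefore
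\begin{equation}\label{eq:close}
\|Z_s(w)-Z_\infty(v)\|_1+\|Z_s(w)-Z_T(v)\|_1\le C\zeta .
\end{equation}
H\"older's inequality between $L^1$ and $L^{q'}$ gives $\|Z_s(w)-Z_\infty(v)\|_{q_0}\le C\zeta^\theta$. Together with \eqref{eq:near}, this yields
\[
\|1+Z_t(w)\|_{q_0}\le\|1+Z_s(w)\|_{q_0}+C\zeta^\theta .
\]
By \eqref{eq:RX}, it follows that $\|Z_t(w)-Z_s(w)\|_{q_0}\le C\zeta^{\theta/2}$. We insert this in Lemma~\ref{lm:central}. We then use \eqref{eq:close}, its backward version, and the independence of the two factors to pass from $(s,w)$ to $(T,v)$. With a smaller $\theta$, the result is
\begin{equation}\label{eq:final}
\|\delta_T^{y,t}(v)\|_1\le C\zeta^\theta+Ct^{-1/4}.
\end{equation}
We have $\rho\le\eps$, $1/t\le\eps$ and $s\ge c\eps^{-1/2}$. So Theorem~\ref{thm:rate} bounds the right side by $C(\log(2+1/\eps))^{-\theta}$. Finally, $\delta_T^{y,t}(v)$ is bounded in $L^{q'}$ by Lemma~\ref{lm:central} and independence. H\"older's inequality gives the estimate in $L^q$.

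\paragraph{Part (b).}
We first find $r\in(q_*,2]$ such that $m_r(\infty)$ is bounded over the velocities in question. If $\beta<\beta_2$, take $r=2$ and use \eqref{eq:L2}. In general we use hypercontractivity, as in \cite{J2,J4}. The variable $Z_t(\beta,v)$ is obtained from $Z_t(\beta',v)$ by multiplying its $n$th Wiener chaos by $(\beta/\beta')^n$. Nelson's theorem \cite{Ne} therefore gives
\[
\|Z_t(\beta,v)\|_r\le\|Z_t(\beta',v)\|_{r'}\qquad\text{if }(\beta/\beta')^2(r-1)\le r'-1 .
\]
We can choose $r'<q_*<r\le2$. The right side is then bounded on $\V_{\beta'}$ by Theorem~\ref{thm:rate}.

With this $r$, both $m_r(t)$ and $J$ are bounded. So Proposition~\ref{pr:stab} gives \eqref{eq:near} whenever $\rho\le c$, and \eqref{eq:final} follows as before. By \eqref{eq:poly}, $\zeta\le\sqrt\rho+Cs^{-(\kappa(r)-1)/2}$. This proves the claim for $\rho\le c$, with an exponent that depends only on $d$ and $r$. For $\rho>c$ the claim follows from $\|\delta_T^{y,t}(v)\|_1\le2$.\qed

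\subsection{Proof of Part (c) and of Corollary~\ref{cor}}

Suppose $t\to\infty$ and $y/t\to w$. By \eqref{eq:cond} and Lemma~\ref{lm:rw}(iv),
\begin{equation}\label{eq:local}
\av{R_t^y\mid\F_s}\to Z_s(w)\quad\text{in }L^1\text{, for each fixed }s .
\end{equation}
By Jensen's inequality, $\limsup\av{R_t^y\wedge1}\le\av{Z_s(w)\wedge1}$. If $w\notin\V_\beta$, the right side tends to zero as $s\to\infty$. This proves Part (c).

We turn to the corollary. If $\beta\le\beta_*$, then $\V_\beta=\R^d$. The positive statements in (a) follow from Theorem~\ref{thm:fact} with $v=y/t$, taking $\beta'=\beta_*$ when $\beta<\beta_*$. If $\beta>\beta_*$, let $y/t\to w\notin\V_\beta$. Then $R_t^y\to0$ in probability. For fixed $T$ the product in \eqref{eq:fact} has mean one and is bounded in $L^2$. Hence $\liminf\|\delta_T^{y,t}(y/t)\|_1\ge1$, which completes (a).

For (b), first let $v$ be an interior point and $y/t\to v$. Then $y/t\in\V_\beta$ eventually, so $\delta_\infty^{y,t}(y/t)\to0$ in probability by Theorem~\ref{thm:fact}(a) and \eqref{eq:infty}. The map $w\mapsto Z_\infty(w)$ is continuous from $\V_\beta$ to $L^1$, by Theorem~\ref{thm:rate} and Lemma~\ref{lm:rw}(iv). Hence $\delta_\infty^{y,t}(v)\to0$ in probability.

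Conversely, suppose that $\delta_\infty^{y,t}(v)\to0$ in probability along some sequence. By \eqref{eq:infty}, so does $\delta_{t/2}^{y,t}(v)$. This variable has mean zero, and its negative part is dominated by a product that is bounded in $L^{q_0}$. Therefore
\begin{equation}\label{eq:L1}
\|\delta_{t/2}^{y,t}(v)\|_1\to0 .
\end{equation}
If $y/t\to w$, then \eqref{eq:local} and \eqref{eq:L1} give $Z_1(w)=Z_1(v)$. Since
\[
\sum_xx\av{Z_1(v)W_1^x}=\beta\int_0^1\sum_xx\,p_s^x(v)\,ds=\beta v/2,
\]
this forces $w=v$. Finally, let $v$ be a boundary point. Part (c) and a diagonal argument give a sequence with $y/t\to v$ along which $R_t^y\to0$ in probability. Along this sequence \eqref{eq:L1} is impossible.\qed

\section{Proof of Theorem~\ref{thm:rate}}\label{sec:rate}

For $\varphi\in\ell^1(\Z^d)$ put $u_t^\varphi(y)=\sum_x\varphi(x)Z_{x,0}^{y,t}$ and $Z_t^\varphi=\sum_yu_t^\varphi(y)$.

\subsection{An alternative}

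\begin{lemma}\label{lm:pin}
If $\beta^2G_v(0)\le1$, then $m_{7/4}(\infty)<\infty$.
\end{lemma}

The proof is in Appendix~\ref{app:pin}. Note that $7/4>q_*$. Above the $L^2$ threshold we use instead a quadratic functional of the kind introduced by Carmona and Hu \cite{CH}; see also \cite{JL1}.

\begin{lemma}\label{lm:alt}
Every $(\beta,v)\in(0,\bar\beta]\times\R^d$ satisfies at least one of the following.
\begin{enumerate}
\item[(A)] $m_{7/4}(\infty)\le C$.
\item[(B)] $|v|\le C$, and for every probability vector $\varphi$ and every bounded stopping time $\tau$,
\begin{equation}\label{eq:dom}
\av{(Z_\tau^\varphi-1)^2}\le C\av{Z_\tau^\varphi\,\|u_\tau^\varphi\|_{\ell^\infty}} .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:L2}, (A) holds outside the compact set where $\beta^2G_v(0)\ge1/2$. It suffices to show that each point of this set has a neighborhood on which (A) or (B) holds with a fixed constant. If $\beta^2G_v(0)\le1$, Lemma~\ref{lm:pin} and Proposition~\ref{pr:stab} give (A).

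Suppose $\beta^2G_v(0)>1$. Put $g(x)=\int_0^\infty e^{-\alpha s}\Pp(D_s=x)\,ds$, with $\alpha>0$ so small that $\beta^2g(0)\ge1+c$ on a neighborhood of the point. The generator of $D$ maps $g$ to $\alpha g-\id_{\{0\}}$. By It\^o's formula, $N_t=\sum_{x,y}u_t^\varphi(x)u_t^\varphi(y)g(x-y)$ has drift
\[
\alpha N_t+\bigl(\beta^2g(0)-1\bigr)\sum_xu_t^\varphi(x)^2\ \ge\ c\sum_xu_t^\varphi(x)^2 .
\]
Hence $\av{(Z_\tau^\varphi-1)^2}=\av{[Z^\varphi]_\tau}\le C\av{N_\tau}$. Since $\sum_xg(x)=1/\alpha$, we have $N_\tau\le\alpha^{-1}Z_\tau^\varphi\|u_\tau^\varphi\|_{\ell^\infty}$. This gives (B).
\end{proof}

Under (A), Theorem~\ref{thm:rate} follows from Doob's inequality and \eqref{eq:poly}. In the rest of this section we assume (B) and $v\in\V_\beta$.

\subsection{The tail estimate}

The next lemma is a form of the bound $1+2/d$ of \cite{J3,JL2}. Its proof adapts the change of measure used in \cite{JL1}. What matters for us is that the constant on the right is exactly one.

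\begin{lemma}\label{lm:stop}
For every bounded stopping time $\tau$, $\av{\|u_\tau\|_{\ell^\infty}^{q_*}}\le1$.
\end{lemma}

\begin{proof}
In this proof the constants may depend on $(\beta,v)$. Let $\ell,A\ge1$, let $E=\{\sup_{s\le\ell}Z_s\ge A\}$, and suppose that $\alpha=Q(E)>0$. By optional stopping, $\av{Z_\ell\id_E}=A\alpha\le1$. For $b\ge1$ put $n=\lceil b/(A\alpha)\rceil$ and $t=n\ell$. Let $E'$ be the union of the space-time translates of $E$ by $(x,j\ell)$, over $0\le j<n$ and $|x-j\ell v|\le b\sqrt t$. Then
\[
Q(E')\le Cn(b\sqrt t)^d\alpha\le Cb^{d+1}t^{d/2}/A .
\]
Decomposing $Z_t$ according to the positions at the times $j\ell$, and using the independence of the time slabs, we get
\[
\av{Z_t\id_{(E')^c}}\le\Pp^v_{0,0}\Bigl(\sup_{s\le t}|\eta_s-sv|>b\sqrt t\Bigr)+(1-A\alpha)^n\le Cb^{-2}+e^{-b}.
\]
On the other hand,
\[
0<\av{Z_\infty\wedge1}\le\av{Z_t\wedge1}\le Q(E')+\av{Z_t\id_{(E')^c}} .
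\]
Fixing $b$ large, we conclude that $A^{2/d}\le Ct\le C\ell/(A\alpha)$. Thus $\alpha\le C\ell A^{-q_*}$. Consequently $m_q(\ell)\le C_q\ell$ for all $q\in[q_0,q_*)$ and $\ell\ge1$.

Now let $\tau\le\ell$ and $X=\|u_\tau\|_{\ell^\infty}$. At time $\tau$, keep only the mass at a site where $u_\tau$ is maximal, and apply the same stopping rule to the potential seen from that space-time point. Repeat this $n$ times. By the strong Markov property we obtain a stopping time $\tau_n\le n\ell$ and independent copies $X_1,\dots,X_n$ of $X$ with $Z_{\tau_n}\ge X_1\cdots X_n$. Hence
\[
\av{X^q}^n\le m_q(n\ell)\le C_qn\ell\qquad\text{for all }n .
\]
So $\av{X^q}\le1$, and we let $q\uparrow q_*$.
\end{proof}

Put $u^*=\sup_t\|u_t\|_{\ell^\infty}$. The lemma gives $Q(u^*\ge A)\le A^{-q_*}$, and so $\|u^*\wedge A\|_2^2\le CA^{2-q_*}$ for $A\ge1$. Let $\tau$ be the first time at which $\|u_t\|_{\ell^\infty}\ge A$. By \eqref{eq:dom} and continuity of $u$,
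\[
\|Z_{\tau\wedge t}\|_2^2\le1+C\|Z_{\tau\wedge t}\|_2\,\|u^*\wedge A\|_2 .
\]
Hence $\|Z_{\tau\wedge t}\|_2^2\le CA^{2-q_*}$. By Doob's inequality,
\[
Q\Bigl(\sup_tZ_t\ge A\Bigr)\le Q(\tau<\infty)+CA^{-q_*}\le CA^{-q_*}.
\]
This is the first assertion of the theorem. In particular $m_{q_0}(\infty)\le C$, and $Z_t\to Z_\infty$ in $L^{q_0}$.

\subsection{Spread-out initial conditions}

For $\varphi\in\ell^1$ define
\[
\nu(\varphi)=\sup_\tau\av{\|u_\tau^\varphi\|_{\ell^\infty}^{q_*}}^{1/q_*},
\]
where $\tau$ ranges over bounded stopping times. This is a translation-invariant norm. By Lemma~\ref{lm:stop}, $\|\varphi\|_{\ell^\infty}\le\nu(\varphi)\le\|\varphi\|_{\ell^1}$. The next lemma shows that a large critical moment at an early time forces small fluctuations for spread-out initial conditions.

\begin{lemma}\label{lm:nu}
For every probability vector $\varphi$, $\|Z_\infty^\varphi-1\|_1\le C\nu(\varphi)^{1/4}$. For $s,T_0\ge1$,
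\[
\nu(p_s)\le m_{q_*}(T_0)^{-1/q_*}+CT_0/\sqrt s .
\]
\end{lemma}

\begin{proof}
Write $\nu=\nu(\varphi)\le1$, and let $\tau$ be the first time at which $\|u_t^\varphi\|_{\ell^\infty}\ge\sqrt\nu$. Then $Q(\tau<\infty)\le\sqrt\nu$, and \eqref{eq:dom} gives $\av{(Z^\varphi_{\tau\wedge t}-1)^2}\le C\sqrt\nu$. As $Z_\infty^\varphi$ has mean one,
\[
\|Z_\infty^\varphi-1\|_1=2\av{(1-Z_\infty^\varphi)_+}\le2\sqrt\nu+C\nu^{1/4}.
\]

For the second claim we first show that $\|\nu(u_{T_0})\|_{q_*}\le1$. Each functional in the definition of $\nu$ is $1$-Lipschitz on the separable space $\ell^1$, so countably many stopping times suffice in the supremum. Given finitely many of them, wait until time $T_0$ and then use the one that is best for the initial condition $u_{T_0}$. This is a bounded stopping time. Lemma~\ref{lm:stop} and monotone convergence give the stated bound.

By the triangle inequality and translation invariance, $\nu(u_{T_0}*p_s)\le\nu(u_{T_0})$. Lemma~\ref{lm:rw}(iii) then gives
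\[
Z_{T_0}\,\nu(p_s)\le\nu(u_{T_0})+\|u_{T_0}*p_s-Z_{T_0}p_s\|_{\ell^1}\le\nu(u_{T_0})+Cs^{-1/2}\sum_x|x|u_{T_0}(x).
\]
For any $b$, the $L^{q_*}$ norm of the last sum is at most
\[
bT_0\|Z_{T_0}\|_{q_*}+e^{\beta^2T_0/2}\sum_{|x|>bT_0}|x|p_{T_0}^x .
\]
Since $|v|\le C$, the second term is bounded if $b$ is a large constant, by the Poisson tail of the number of jumps. Take $L^{q_*}$ norms and divide by $\|Z_{T_0}\|_{q_*}\ge1$.
\end{proof}

\subsection{The rate of convergence}

We may assume that $T$ is large. Put $M=\sqrt{\log T}$ and $T_0=T^{1/8}$. Since $\|Z_\infty-Z_T\|_1\le2\|Z_\infty-Z_s\|_1$ for $s\le T$, it suffices to find one $s\le T$ with $\|Z_\infty-Z_s\|_1\le CM^{-\theta}$.

\paragraph{Case 1: $m_{q_*}(T_0)\le M$.}
Let $Z^*=\sup_{s\le T_0}Z_s$. By Doob's inequality, $\int_1^\infty A^{q_*}Q(Z^*\ge A)\,dA/A\le CM$. So there is $A\in[1,e^{CM}]$ with $A^{q_*}Q(Z^*\ge A)\le1/4$. Put $q=q_*+c/M\le2$, with $c$ so small that $A^{q-q_*}\le2$. Apply the strong Markov property and Jensen's inequality at the time when $Z$ reaches $A$. This gives
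\[
m_q(T_0)\le A^{q-q_*}m_{q_*}(T_0)+A^qQ(Z^*\ge A)\,m_q(T_0)\le2M+\tfrac12m_q(T_0).
\]
Thus $m_q(T_0)\le4M$. As long as $m_q(t)\le5M$, \eqref{eq:ode} gives
\[
m_q(t)-m_q(T_0)\le CM^K\int_{T_0}^\infty s^{-1-c/M}ds\le CM^{K+1}e^{-cM/8}.
\]
For large $T$ this is less than $M$, so $m_q(\infty)\le5M$. Now \eqref{eq:poly} yields $\|Z_\infty-Z_{T_0}\|_1\le CM^Ke^{-cM}$.

\paragraph{Case 2: $m_{q_*}(T_0)>M$.}
The times $\sqrt T e^{jM}$, $0\le j\le M/2$, lie in $[\sqrt T,T]$. By \eqref{eq:pigeon}, two consecutive ones $t_1<t_2$ satisfy $\|Z_{t_2}-Z_{t_1}\|_{q_0}\le CM^{-1/2}$. Put $\varphi=p_{t_2-t_1}$, and let $x_0$ be a lattice point nearest to $t_1v$. Starting from
\[
Z_\infty=\sum_zu_{t_2}(z)Z_{z,t_2}^\infty,
\]
we make three replacements and bound their cost in $L^1$.

First replace $u_{t_2}$ by $u_{t_1}*\varphi$. By Lemma~\ref{lm:key} with $q=q_0$, this costs at most $CM^{-\theta}$.

Next replace $u_{t_1}*\varphi$ by $Z_{t_1}\varphi(\cdot-x_0)$. The variables $Z_{z,t_2}^\infty$ have mean one and are independent of $u_{t_1}$. By Lemma~\ref{lm:rw}(iii), the cost is at most $C\,\E|\eta_{t_1}-x_0|/\sqrt{t_2-t_1}\le Ce^{-M/2}$.

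What remains is $Z_{t_1}$ times an independent copy of $Z_\infty^\varphi$, and we replace this copy by $1$. Since $t_2-t_1\ge\sqrt T$, Lemma~\ref{lm:nu} bounds the cost by $C(M^{-1/q_*}+T^{-1/8})^{1/4}$.

Altogether $\|Z_\infty-Z_{t_1}\|_1\le CM^{-\theta}$. This completes the proof of Theorem~\ref{thm:rate}.\qed

\section{Proof of Theorem~\ref{thm:region}}\label{sec:region}

Fix $q\in[q_0,q_*)$. By Theorem~\ref{thm:rate}, $v\in\V_\beta$ if and only if $m_q(\infty)<\infty$. In that case $m_q(\infty)$ is bounded by a constant depending only on $d$, $q$ and $\bar\beta$. Each $m_q(t)$ is continuous in $(\beta,v)$, and it is nondecreasing in $\beta$ by \eqref{eq:dbeta}. So the set of $\beta$ with $v\in\V_\beta$ is an initial interval that is closed in $(0,\infty)$.

This interval is bounded. Indeed, the path without jumps gives
\[
m_q(t)\ge\exp\Bigl(tq\Bigl(\tfrac12(q-1)\beta^2-\sum_ea_e(v)\Bigr)\Bigr),
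\]
which is unbounded in $t$ when $\beta$ is large. We denote the interval by $(0,\beta_c(v)]$.

By Lemma~\ref{lm:pin} and Proposition~\ref{pr:stab}, $\beta_c(v)>G_v(0)^{-1/2}\ge\beta_2$. In particular $\beta_c(v)\to\infty$ as $|v|\to\infty$. By \eqref{eq:shear}, $\beta_c(w)\ge e^{-d|v-w|/2}\beta_c(v)$, so $\beta_c$ is continuous. Its minimum is therefore attained and exceeds $\beta_2$.

For the last bound, fix $v$ and put $\alpha=2\sqrt{q-1}/q$. In each coordinate let $a_+\ge a_-$ be the two jump rates, so that $a_+a_-=(2d)^{-2}$. Put $\bar a=((q-1)a_++a_-)/q$. Then $a_+\ge\bar a\ge\alpha/(2d)$, and
\[
(a_+,a_-)=(\bar a,\bar a)+(a_+-\bar a)\bigl(1,-(q-1)\bigr).
\]
By Lemma~\ref{lm:comp}(ii), $m_q(t)$ does not decrease when both rates are replaced by $\bar a$. By Lemma~\ref{lm:comp}(i), it does not decrease when all rates are then lowered to $\alpha/(2d)$. After Brownian scaling we obtain
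\[
\av{Z_t(\beta,v)^q}\le\av{Z_{\alpha t}(\beta/\sqrt\alpha,0)^q}.
\]
Hence $\beta_c(v)\ge\sqrt\alpha\,\beta_c(0)$. As $q\uparrow q_*$, we have $\alpha\to\sqrt{8d}/(d+2)$.\qed

\appendix

\section{Proofs of Estimates for Transition Probabilities}\label{app:trans}

We prove Lemma~\ref{lm:rw}. The coordinates of $\eta_t$ are independent. The $i$th one has variance $n_i=t\cosh\lambda_i/d\ge|tv_i|$ and characteristic function
\[
k\mapsto\exp\bigl(-n_i(1-\cos k)+\mathrm i\,tv_i\sin k\bigr).
\]
By Fourier inversion, its mass function is at most $Cn_i^{-1/2}$, and its values at neighboring integers differ by at most $C/n_i$. This gives the upper bound in (i). It also gives (ii), because $\E|X_i-X_i'|\le\sqrt{2n_is/t}$.

Suppose that $tv_i$ is an integer, and substitute $k=\xi/\sqrt{n_i}$ in the inversion formula at that point. The phase $tv_i(\sin k-k)$ is at most $|\xi|^3/\sqrt{n_i}$ in absolute value. By dominated convergence, $\sqrt{n_i}$ times the mass at $tv_i$ tends to $(2\pi)^{-1/2}$ as $n_i\to\infty$, uniformly in $v_i$. Since $n_i\ge t/d$, this proves the lower bound in (i).

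Each coordinate is a difference of independent Poisson variables, one of which has mean at least $t/(2d)$. By unimodality, the $\ell^1$ distance between that Poisson law and its unit translate is twice its largest atom, hence at most $C/\sqrt t$. This proves (iii).

Finally, write $a_e=a_e(v)$ and $a_e'=a_e(w)$. The norm in (iv) is at most the $L^1$ distance between the laws of the two walks on $[0,t]$. Their Hellinger affinity is $\exp(-\frac t2\sum_e(\sqrt{a_e}-\sqrt{a_e'})^2)$. So this distance is at most $2(t\sum_e(\sqrt{a_e}-\sqrt{a'_e})^2)^{1/2}$. Since $\partial\lambda_i/\partial v_i=d/\cosh\lambda_i$, the functions $e^{\pm\lambda_i/2}$ are Lipschitz in $v$, and $\lambda_i$ is $d$-Lipschitz. This proves (iv).\qed

\section{Proof of Lemma~\ref{lm:pin}}\label{app:pin}

For symmetric walks, weak disorder beyond the $L^2$ threshold follows from results on pinning models \cite{BS,BT,BS2}. We need a moment bound for tilted walks, and give a direct proof. It combines the reduction in \cite[Section 1.4]{BS} with the coarse graining and change of covariance of \cite{GLT}.

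By \eqref{eq:L2} we may assume $\beta^2G_v(0)=1$. Constants may now depend on $v$. Put $\gamma=3/4$ and $g_s=\Pp(D_s=0)$. By the local limit theorem, $g_s$ is comparable to $(1+s)^{-d/2}$.

\paragraph{Step 1: Reduction to a pinning model.}
Write $m_{7/4}(t)=\E^v_{0,0}\langle e^{\beta\AC_0^t(\eta)-\beta^2t/2}Z_t^\gamma\rangle$. For fixed $\eta$, condition on the Brownian motion $s\mapsto\AC_0^s(\eta)$ and apply Jensen's inequality to $Z_t^\gamma$. The exponential weight adds the drift $\beta$ to this Brownian motion. Applying Jensen's inequality once more, to the average over $\eta$, we get
\begin{equation}\label{eq:Y}
m_{7/4}(t)\le\av{Y^\gamma},\qquad Y=\E\bigl[e^{\beta^2L_t}\mathcal E\bigr],\qquad
\mathcal E=\exp\Bigl(\beta\int_0^t\id_{D_s=0}\,dB_s-\frac{\beta^2}2L_t\Bigr).
\end{equation}
Here $\E$ averages over $D$, and $\av{\,\cdot\,}$ now averages over a standard Brownian motion $B$.

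\paragraph{Step 2: The pinned chain.}
The process $e^{\beta^2L_s}G_v(D_s)/G_v(0)$ is a martingale. Used as a density, it defines a law $\hat\Pp$ under which $D$ is a Markov chain. At stopping times when $D=0$, the density equals $e^{\beta^2L}$.

Place Poisson marks on the time axis with intensity $\beta^2dL_s$. Under $\hat\Pp$ they form a renewal process with gap density $\beta^2\hat\E[e^{-\beta^2L_s}\id_{D_s=0}]=\beta^2g_s$, which has total mass one. Let $T=2^n$, and let $\sigma$ be the first time $s\ge2T$ with $D_s=0$. It is no later than the first mark after $2T$. Conditioning on the last mark before $2T$, with $0$ counted as a mark, we find for $m\ge3$ that
\begin{equation}\label{eq:sigma}
\hat\Pp(\sigma>mT)\le\int_{(m-2)T}^\infty g_s\,ds\Big/\int_{2T}^\infty g_s\,ds\le Cm^{-1/2}.
\end{equation}

Put $U(\ell)=\hat\E L_\ell$. By the strong Markov property $U$ is subadditive, so it is comparable to $\tilde U(\ell)=\int_0^\infty e^{-s/\ell}dU(s)$. The renewal structure gives $\beta^2\tilde U(\ell)=\chi/(1-\chi)$, where $\chi=\beta^2\int_0^\infty e^{-s/\ell}g_s\,ds$. Since $1-\chi\le C\ell^{-1/2}$,
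\begin{equation}\label{eq:U}
U(\ell)\ge c\sqrt\ell\qquad\text{for }\ell\ge1 .
\end{equation}
For $\alpha\in(0,1)$, the local time up to an independent exponential time of mean $\alpha T$ is exponentially distributed with mean $\tilde U(\alpha T)\ge c\alpha U(T)$. Hence
\begin{equation}\label{eq:LT}
\hat\Pp\bigl(L_T\le\alpha^2U(T)\bigr)\le e^{-1/\alpha}+C\alpha .
\end{equation}

\paragraph{Step 3: An energy estimate.}
For $0\le j<n$, let $N_j$ be the number of dyadic intervals of length $2^j$ in $[0,T)$ during which $D$ visits $0$. Put
\[
H=L_T^2\sum_{j<n}\frac1{N_j\sqrt{nT2^j}} .
\]
Restarting the chain at its first visit to $0$ in each interval gives $U(2^j)\,\hat\E N_j\le2U(2T)\le4U(T)$. By \eqref{eq:U}, the variable $X=(nU(T))^{-1}\sum_{j<n}2^{j/2}N_j$ therefore has bounded mean. The Cauchy--Schwarz inequality and \eqref{eq:U} give
\[
H\ge\frac{\sqrt n\,L_T^2}{\sqrt T\,U(T)X}\ge\frac{c\sqrt n}X\Bigl(\frac{L_T}{U(T)}\Bigr)^2 .
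\]
In view of \eqref{eq:LT}, $H\to\infty$ in $\hat\Pp$-probability as $n\to\infty$.

\paragraph{Step 4: Change of measure.}
On $I_i=[iT,(i+2)T)$ consider the kernel
\[
\Gamma_i(s,s')=c_0\sum_{j<n}(nT2^j)^{-1/2}\,\id\{\lfloor s/2^j\rfloor=\lfloor s'/2^j\rfloor\}.
\]
It is positive semidefinite and has finite rank. Its eigenvalues $x_l$ satisfy
\[
\sum_lx_l^2=\frac{2c_0^2}n\sum_{j,j'<n}2^{-|j-j'|/2}\le Cc_0^2 .
\]
For small $c_0$, let $\psi_i$ be the density of the centered Gaussian law with covariance $\mathrm{Id}-\Gamma_i$, with respect to the law of the white noise $dB$ on $I_i$. We fix $c_0$, independently of $n$, so small that
\[
\av{\psi_i^{-3}}=\prod_l(1-x_l)^2(1-4x_l)^{-1/2}\le e^{Cc_0^2}\le2 .
\]

Let $\sigma_0=0$, and let $\sigma_{l+1}$ be the first time $s\ge\sigma_l+2T$ with $D_s=0$. Let $k$ be the last index with $\sigma_k\le t$, and put $i_l=\lfloor\sigma_l/T\rfloor$. Split $Y=\sum_{\mathbf i}Y_{\mathbf i}$ according to the value of $\mathbf i=(i_0,\dots,i_k)$. The intervals $I_{i_l}$, $l<k$, are disjoint and lie in $[0,t]$. With $\psi=\prod_{l<k}\psi_{i_l}$, H\"older's inequality gives
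\[
\av{Y_{\mathbf i}^\gamma}\le\av{\psi^{-3}}^{1/4}\av{\psi Y_{\mathbf i}}^\gamma\le2^k\av{\psi Y_{\mathbf i}}^\gamma .
\]
For a path $D$ contributing to $Y_{\mathbf i}$,
\[
\av{\psi\,\mathcal E}=\exp\Bigl(-\frac{\beta^2}2\sum_{l<k}\iint_{I_{i_l}^2}\Gamma_{i_l}(s,s')\,\id_{D_s=D_{s'}=0}\,ds\,ds'\Bigr)\le\prod_{l<k}e^{-cH_l},
\]
where $H_l$ is $H$ evaluated on the path shifted by $\sigma_l$. To see the inequality, note that $[\sigma_l,\sigma_l+T)\subset I_{i_l}$, and that each shifted interval of length $2^j$ meets at most two dyadic ones. By the Cauchy--Schwarz inequality, the $j$th indicator in $\Gamma_{i_l}$ thus contributes at least $L_T^2/(2N_j)$, evaluated on the shifted path.

Since $L_t\le L_{\sigma_k}+2T$, the strong Markov property under $\hat\Pp$ yields
\[
\av{\psi Y_{\mathbf i}}\le e^{2\beta^2T}\prod_{l<k}b_{i_{l+1}-i_l},\qquad b_m=\hat\E\bigl[e^{-cH}\id_{|\sigma-mT|<T}\bigr].
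\]
By \eqref{eq:Y} and the subadditivity of $x\mapsto x^\gamma$,
\[
m_{7/4}(t)\le e^{2\beta^2T}\sum_{k\ge0}\Bigl(2\sum_{m\ge2}b_m^\gamma\Bigr)^k .
\]
By Step 3, $\sup_mb_m\to0$ as $n\to\infty$. By \eqref{eq:sigma} and H\"older's inequality, $\sum_{N\le m<2N}b_m^\gamma\le CN^{1-3\gamma/2}=CN^{-1/8}$, uniformly in $n$. This is summable over dyadic $N$, so $\sum_mb_m^\gamma\to0$ as $n\to\infty$. Fix $n$ such that this sum is at most $1/4$. Then $m_{7/4}(t)\le2e^{2\beta^2T}$ for all $t$.\qed

\begin{thebibliography}{99}
\small
\bibitem{BP} A. Benedek and R. Panzone, The spaces $L^P$, with mixed norm, \emph{Duke Math. J.} 28 (1961).
\bibitem{BT} Q. Berger and F. L. Toninelli, On the critical point of the random walk pinning model in dimension $d=3$, \emph{Electron. J. Probab.} 15 (2010).
\bibitem{BS} M. Birkner and R. Sun, Annealed vs quenched critical points for a random walk pinning model, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 46 (2010).
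\bibitem{BS2} M. Birkner and R. Sun, Disorder relevance for the random walk pinning model in dimension 3, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 47 (2011).
\bibitem{Bo} E. Bolthausen, A note on the diffusion of directed polymers in a random environment, \emph{Comm. Math. Phys.} 123 (1989).
\bibitem{CH} P. Carmona and Y. Hu, Strong disorder implies strong localization for directed polymers in a random environment, \emph{ALEA} 2 (2006).
\bibitem{CM} R. Carmona and S. Molchanov, Parabolic Anderson problem and intermittency, \emph{Mem. Amer. Math. Soc.} 108 (1994).
\bibitem{Co} F. Comets, \emph{Directed Polymers in Random Environments}, Lecture Notes in Math. 2175, Springer, 2017.
\bibitem{FJ} R. Fukushima and S. Junk, On large deviation rate functions for a continuous-time directed polymer in weak disorder, arXiv:2007.14000.
\bibitem{GLT} G. Giacomin, H. Lacoin and F. L. Toninelli, Marginal relevance of disorder for pinning models, \emph{Comm. Pure Appl. Math.} 63 (2010).
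\bibitem{HKN} T. Hurth, K. Khanin and B. Navarro Lameda, A factorization formula for the partition function in the semi-discrete parabolic Anderson model, arXiv:2605.09377.
\bibitem{HKNN} T. Hurth, K. Khanin, B. Navarro Lameda and F. Nazarov, On a factorization formula for the partition function of directed polymers, arXiv:2107.12738.
\bibitem{IS} J. Imbrie and T. Spencer, Diffusion of directed polymers in a random environment, \emph{J. Stat. Phys.} 52 (1988).
\bibitem{J1} S. Junk, Comparison of partition functions in a space-time random environment, arXiv:1811.03684.
\bibitem{J2} S. Junk, Stability of weak disorder phase for directed polymer with applications to limit theorems, arXiv:2105.04082.
\bibitem{J3} S. Junk, Fluctuations of partition functions of directed polymers in weak disorder beyond the $L^2$-phase, arXiv:2202.02907.
\bibitem{J4} S. Junk, Local limit theorem for directed polymers beyond the $L^2$-phase, arXiv:2307.05097.
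\bibitem{JL1} S. Junk and H. Lacoin, Strong disorder and very strong disorder are equivalent for directed polymers, arXiv:2402.02562.
\bibitem{JL2} S. Junk and H. Lacoin, The tail distribution of the partition function for directed polymers in the weak disorder phase, \emph{Comm. Math. Phys.} (2025).
\bibitem{JL3} S. Junk and H. Lacoin, Local limit theorem for directed polymers in a random environment in the full weak disorder regime, arXiv:2611.02998.
\bibitem{JL4} S. Junk and H. Lacoin, The near-critical behavior for directed polymers in dimensions $d\ge3$, arXiv:2612.34815.
\bibitem{Ki} Y. Kifer, The Burgers equation with a random force and a general model for directed polymers in random environments, \emph{Probab. Theory Related Fields} 108 (1997).
\bibitem{KMN} A. Krishnan, S. Mkrtchyan and S. Neville, On the phase diagram of the polymer model, arXiv:2402.12580.
\bibitem{La} H. Lacoin, A short proof of diffusivity for the directed polymers in the weak disorder phase, \emph{Electron. Commun. Probab.} (2025).
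\bibitem{Ne} E. Nelson, The free Markoff field, \emph{J. Funct. Anal.} 12 (1973).
\bibitem{RX} \'E. Ricard and Q. Xu, A noncommutative martingale convexity inequality, \emph{Ann. Probab.} 44 (2016), 867--882.
\bibitem{Si} Ya. G. Sinai, A remark concerning random walks with random potentials, \emph{Fund. Math.} 147 (1995).
\bibitem{Va} V. Vargas, A local limit theorem for directed polymers in random media: the continuous and the discrete case, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 42 (2006).
\end{thebibliography}

\end{document}
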